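\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{listings}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\win}{win}
\DeclareMathOperator{\los}{los}
\DeclareMathOperator{\pair}{pair}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Occ}{Occ}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\wt}{wt}
\newcommand{\op}[1]{\textup{\texttt{#1}}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Amortised Bounds for Persistent Lazy Pairing Heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Okasaki conjectured that his lazy pairing heap is as efficient under persistent use as the ordinary pairing heap is under ephemeral use. We prove this conjecture. Operations may be applied to arbitrary earlier versions, and a heap may be merged with itself. Still, \op{insert}, \op{merge} and \op{findMin} take constant amortised time, and \op{deleteMin} takes amortised time $O(1+\log\min\{n,a\})$. Here $n$ is the size of the heap and $a$ is the number of deletions since the removed element was inserted. In particular, $m$ operations, $d$ of them deletions, run in time $O(m+d\log d)$, although the heaps involved may be exponentially large in $m$.
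\end{abstract}

\section{Introduction}

The \emph{pairing heap} of Fredman, Sedgewick, Sleator and Tarjan~\cite{FSST} is a self-adjusting priority queue. It stores no balance information, and a single deletion may take linear time. Its efficiency is a matter of amortised analysis~\cite{Tarjan}: its inventors showed that every operation on a heap with $n$ elements has amortised cost $O(\log n)$. Iacono~\cite{Iacono} lowered the cost of \op{insert} and \op{merge} to $O(1)$. He also proved a better bound for the deletion of recently inserted elements.

These results concern \emph{ephemeral} use, in which an operation consumes its arguments. In a functional program data structures are \emph{persistent}: old versions remain available and may be used any number of times. The amortised bounds then fail, since one expensive deletion can be repeated at will. Okasaki's remedy is lazy evaluation~\cite{Okasaki}. Expensive work is placed in a suspension, whose result is memoised and thereby shared between versions. One of the data structures that he designed in this way is the \emph{lazy pairing heap}, a program of about ten lines.\footnote{The same name is used for an unrelated multi-tree variant of the imperative pairing heap, see~\cite{TX}.} He gave no analysis of it. Instead, he conjectured that under persistent use it is asymptotically as efficient as the ordinary pairing heap is under ephemeral use~\cite[Section~6.5]{Okasaki}.

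The closest earlier result is due to Lorenzen~\cite{Lorenzen25}, who gives a credit invariant for persistent lazy pairing heaps and validates it by randomised testing. It charges $O(\log n)$ to insertions as well as to deletions. These are the bounds that were known for ephemeral pairing heaps when Okasaki's book appeared. To our knowledge, constant bounds for \op{insert} and \op{merge} have remained open.

Persistent merging raises a second issue. Two versions may share elements, so $m$ operations can build a heap of size $2^{\Omega(m)}$. A bound of $O(\log n)$ per deletion then guarantees only a total time of $O(m^2)$. This also applies to the worst-case bounds of Brodal and Okasaki~\cite{BO}, which are optimal as functions of $n$.

We resolve both issues without changing Okasaki's program. For a deletion $D$, let $n_D$ be the size of its argument. Let $a_D$ be the number of deletions, including $D$, since the element removed by $D$ was inserted. We show that any $m$ operations, applied to arbitrary earlier versions, run in time
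\begin{equation}\label{eq:main}
  O\Bigl(m+\sum_{D}\log\min\{n_D,a_D\}\Bigr).
\end{equation}
This has three consequences.
\begin{itemize}
\item Okasaki's conjecture holds. Under persistent use, \op{insert}, \op{merge} and \op{findMin} have amortised cost $O(1)$ and \op{deleteMin} has amortised cost $O(\log n)$.
\item A sequence of $m$ operations with $d$ deletions takes time $O(m+d\log d)$, whatever the sizes of the heaps. We know of no other persistent mergeable heap for which an $O(m\log m)$ bound has been shown under unrestricted merging.
\item Recently inserted elements are cheap to delete, as in Iacono's bound, even in the presence of persistence and merging.
\end{itemize}

\paragraph*{Outline}
Section~\ref{sec:stage} explains the ideas of the proof. Section~\ref{sec:heap} gives the program and the cost model. The weights and potentials are defined in Section~\ref{sec:resource} and used in Section~\ref{sec:analysis} to prove~\eqref{eq:main}. Section~\ref{sec:consequences} draws the consequences. Related work and open questions follow in Sections~\ref{sec:related} and~\ref{sec:conclusion}.

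\section{Setting the Stage}\label{sec:stage}

This section is an informal guide. Only inequality~\eqref{eq:log} is used later. All logarithms are binary.

\subsection{Sums of Logarithms}

\emph{Ephemeral use.}
A pairing heap is built by \emph{links}, each of which makes one root a child of another. A deletion removes the root, links its children in pairs, and links the pairs into a single heap. The classical analysis~\cite{FSST} gives each link, as its potential, essentially the logarithm of the size of the heap that it yields. It relies on the inequality
\begin{equation}\label{eq:log}
  2+\log x+\log y\leqslant 2\log(x+y)\qquad(x,y>0),
\end{equation}
which restates $4xy\leqslant(x+y)^2$. The inequality goes back to the analysis of splaying~\cite{ST85}; we write it in the form used in~\cite{HLMOZ}.

Consider two paired children of sizes $A$ and $B$. Let $W'$ be the size of the root together with its older children, and let $W=A+B+W'$. Processing the pair destroys two links, of total potential at least $\log W+\log W'$. It creates two links, of total potential at most $\log(A+B)+\log W$. By~\eqref{eq:log}, the potential changes by at most $2\log(W/W')-2$. The logarithms telescope along the list of children, and the constant pays for the work.

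\emph{Persistent use.}
Now many deletions may take the same link apart, but its potential can be spent only once. Memoisation limits the damage. A deletion walks along the children until it meets a suspension that has already been evaluated, so it joins the work of earlier deletions in at most one place. We cut all walks at these places and at their starting points. This leaves at most two pieces per deletion, which we call \emph{runs}. Within a run the logarithms telescope as before.

\subsection{Weights}

\emph{Ephemeral use.}
With the potential above, an insertion has to deposit $\log n$. Iacono~\cite{Iacono} avoids this by fixing the whole sequence of operations and counting only those elements that are eventually deleted. Links that involve other elements then need a separate argument. Sinnamon and Tarjan~\cite{SinT} found a simple one, and our classification of links is adapted from theirs.

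\emph{Persistent use.}
An element may now be deleted in one future of a version and survive in another. It may also occur exponentially often in a single heap. We therefore trace each deleted \emph{occurrence} backwards through the versions, and give weight only to the positions on these \emph{threads}. The weight of a thread depends on the age of its element and on the sizes of the heaps that it has yet to pass through. As a result, every heap has total weight at most $1$, and the occurrence removed by $D$ has weight at least $1/(3\min\{n_D,a_D\}^3)$. All potentials are then non-positive, so insertions and merges deposit nothing. The price is that a weight may grow along its thread. The total effect of this growth turns out to be constant per deletion.

\section{Lazy Pairing Heaps}\label{sec:heap}

Figure~\ref{fig:code} shows Okasaki's program~\cite[Section~6.5]{Okasaki}. Evaluation is strict, except that \op{lazy e} creates a suspension. The first \op{force} of a suspension evaluates \op{e} and stores the result; later ones return the stored value. Comparisons, allocations, function calls and accesses to stored values take unit time.

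\begin{figure}[t]
\begin{lstlisting}
type heap = E | T of elem * heap * heap susp

merge h1 h2 = match (h1, h2) with
  | (_, E) -> h1
  | (E, _) -> h2
  | (T(x,_,_), T(y,_,_)) -> if x <= y then link h1 h2 else link h2 h1

link (T(x, b, s)) a = match b with
  | E -> T(x, a, s)
  | _ -> T(x, E, lazy (merge (merge a b) (force s)))

single x               = T(x, E, lazy E)
insert x h             = merge (single x) h
findMin (T(x, _, _))   = x
deleteMin (T(_, b, s)) = merge b (force s)
\end{lstlisting}
\caption{The lazy pairing heap.}\label{fig:code}
\end{figure}

\begin{definition}
A \emph{computation} is a sequence of $m$ operations. Operation $t$ produces the \emph{version} $h_t$ and has one of the forms
\[
  \op{E},\qquad \op{single}\ x,\qquad \op{merge}\ h_i\ h_j,\qquad \op{deleteMin}\ h_i .
\]
The indices $i,j<t$ are arbitrary and may coincide. An operation of the last form is a \emph{deletion}, and its argument must be non-empty. The number of deletions is denoted by $d$.
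\end{definition}

An \op{insert} counts as two operations. We omit \op{findMin}, which takes constant time and has no effect. Until the end of Section~\ref{sec:analysis} we fix one computation.

\emph{Cells.}
Every call of \op{single} or \op{link} allocates a \emph{cell}, called a \emph{singleton} or a \emph{link}, respectively. Cells allocated by different calls are different, even if they are equal as values. The first and second arguments of the call that allocates a link $u$ are its \emph{winner} $\win(u)$ and its \emph{loser} $\los(u)$. A singleton has degree $0$, and the degree of a link exceeds that of its winner by one. A link is \emph{even} or \emph{odd} according to its degree.

An odd link stores its loser in the middle field and shares the suspension of its winner. An even link $u$ has an empty middle field and a suspension of its own. For such a link put $u^-:=\win(\win(u))$, which is an even link or a singleton. The suspension of $u$, if evaluated, computes
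\begin{equation}\label{eq:step}
  \pair(u):=\op{merge}\ \los(u)\ \los(\win(u)),\qquad
  \res(u):=\op{merge}\ \pair(u)\ \res(u^-),
\end{equation}
where $\res$ of a singleton is \op{E}. Both $\pair(u)$ and $\res(u)$ are links allocated by this evaluation. They coincide exactly when $u^-$ is a singleton.

The \emph{spine} of a deletion with argument $u$ is the sequence $u,\win(u),\win(\win(u)),\dots$, which ends in a singleton. By a spine we always mean the spine of some deletion. A \emph{step} is an even link that lies on a spine. Let $N$ be the number of steps.

\begin{lemma}\label{lem:cost}
The suspension of an even link is evaluated if and only if the link is a step. The computation allocates at most $m+2N$ links and runs in time $O(m+N)$.
\end{lemma}
\begin{proof}
Neither \op{merge} nor \op{link} forces a suspension. A deletion forces the suspension of the first cell of even degree on its spine, and the evaluation of the suspension of an even link $u$ forces that of $u^-$. Hence a deletion forces only suspensions on its spine, and afterwards all of them have been evaluated. Each evaluation happens once. Apart from nested evaluations, it takes constant time and allocates at most two links. Apart from evaluations, an operation takes constant time and allocates at most one link.
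\end{proof}

\emph{Unfoldings.}
A cell may be referenced many times, and we need to tell these uses apart. The \emph{unfolding} of a singleton $u$ is a leaf labelled $u$. The unfolding of a link $u$ is a binary tree with root labelled $u$, whose two subtrees are the unfoldings of $\win(u)$ and $\los(u)$. The leaves are the \emph{occurrences} of $u$. They form the set $\Occ(u)$, and their number $|u|$ is the size of the heap $u$. For a link, $\Occ(u)$ is the disjoint union of $\Occ(\win(u))$ and $\Occ(\los(u))$, even if winner and loser are the same cell. Following winners from the root leads to the \emph{top} occurrence $\tp(u)$, which holds the element returned by \op{findMin}.

Let $u$ be a step. Following the arguments of the calls in~\eqref{eq:step} gives, by induction on the degree, fixed identifications
\[
  \Occ(\pair(u))\subseteq\Occ(\res(u))=\Occ(u)\setminus\{\tp(u)\}.
\]

We give each non-empty version its own unfolding, disjoint from those of all other versions. A \emph{copy} of a cell $v$ is a subtree of one of these unfoldings whose root is labelled $v$. Its leaves are identified with $\Occ(v)$. The unfolding of a version consists of \emph{replicas} of subtrees of the arguments and of \emph{fresh} nodes, as follows.
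\begin{itemize}
\item[(U1)] The operation \op{single} creates a fresh leaf.
\item[(U2)] The operation \op{merge} makes one replica of each non-empty argument, and so two replicas if the arguments coincide. If both arguments are non-empty, it adds a fresh root.
\item[(U3)] A deletion discards the nodes of its spine and replicates the subtrees that hang off it. It joins them by fresh nodes labelled $\pair(u)$ and $\res(u)$, for all steps $u$ on its spine. It makes no difference whether the suspension of $u$ is evaluated now or was evaluated earlier. An occurrence $x\neq\tp(u)$ of the copy of $u$ on the spine becomes the occurrence $x$ of the new copy of $\res(u)$, and also of $\pair(u)$ if $x\in\Occ(\pair(u))$. The call of \op{merge} in the body of \op{deleteMin} may add one further fresh node as the root.
\end{itemize}
The root added in (U2) and the further root in (U3) are labelled with links allocated outside of any suspension. So every copy of $\pair(u)$ or $\res(u)$ either lies in a replica or arises by (U3) from a copy of $u$ on a spine. A replicated leaf has the same label as its original, which we call its \emph{predecessor}.

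\begin{definition}
The \emph{size} $n_D$ of a deletion $D$ is the size of its argument. The top occurrence of this argument is labelled with a singleton. The \emph{age} $a_D$ is the number of deletions that follow the allocation of this singleton, up to and including $D$. All deletions count, whichever versions they act on.
\end{definition}

\section{Resource Functions}\label{sec:resource}

We now define the weights and the potential. They depend on the entire computation and are never computed by the program.

\begin{definition}
The \emph{thread} of a deletion $D$ is the sequence of leaves $x_0,\dots,x_k$ in which $x_k$ is the top occurrence of the argument of $D$, each $x_{i-1}$ is the predecessor of $x_i$, and $x_0$ is created by \op{single}. Let $v$ be a cell and $x\in\Occ(v)$. The thread \emph{visits} $(v,x)$ \emph{at index} $i$ if $x_i$ is the occurrence $x$ of a copy of $v$.
\end{definition}

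The leaves of a thread lie in distinct versions, in chronological order, and all have the same label.

\begin{lemma}\label{lem:visit}
Suppose that the thread $x_0,\dots,x_k$ of $D$ visits $(v,x)$ at index $i$.
\begin{itemize}
\item[(a)] If $i$ is the last such index, then $x_i$ lies in the argument of a deletion $D'$, and the visited copy of $v$ is rooted on the spine of $D'$. Here $D'=D$ if $i=k$, and otherwise $D'$ is the operation that produces $x_{i+1}$.
\item[(b)] If $v$ is $\pair(u)$ or $\res(u)$ for a step $u$, then for some $f$ with $1\leqslant f\leqslant i$ the thread visits $(u,x)$ at index $f-1$ and visits $(v,x)$ at all indices $f,\dots,i$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $i=k$, all ancestors of $x_i$ lie on the spine of $D$. Let $i<k$. The operation that produces $x_{i+1}$ does not replicate the visited copy along with $x_i$, as there is no visit at index $i+1$. By (U2) and (U3), it is a deletion and the copy is rooted on its spine.

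(b) As long as the visited copy of $v$ lies in a replica, the thread also visits $(v,x)$ at the preceding index. The version of $x_0$ contains no link. So we reach an index $f\geqslant1$ at which the copy has a fresh root, and (U3) applies.
\end{proof}

For the thread $x_0,\dots,x_k$ of $D$, let $s_i$ be the largest size of the versions that contain $x_i,\dots,x_k$. We set
\[
  \omega_D(i):=\frac13\max\Bigl\{\frac1{s_i},\frac1{a_D^{3}}\Bigr\},\qquad
  \kappa_D:=-\log\omega_D(k),\qquad K:=\sum_D\kappa_D .
\]
The value $\omega_D(i)$ is non-decreasing in $i$. Since $s_k=n_D$, we have
\begin{equation}\label{eq:kappa}
  0<\kappa_D\leqslant 2+3\log\min\{n_D,a_D\}.
\end{equation}

\begin{definition}
The \emph{weight} $\wt_v(x)$ of an occurrence $x$ of a cell $v$ is the largest $\omega_D(i)$ such that the thread of $D$ visits $(v,x)$ at index $i$. It is $0$ if there is no such visit. We write $W(v)$ for the sum of $\wt_v$ over $\Occ(v)$.

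For a link $v$, let $L(v)$ be the sum of $\wt_v$ over the occurrences of the loser. The link is \emph{live} if $L(v)>0$. Its \emph{potential} is $\phi(v):=\log W(v)$ if it is live, and $\phi(v):=0$ otherwise.
\end{definition}

As $\omega_D$ is non-decreasing, a positive weight $\wt_v(x)$ is attained at the last visit of some thread to $(v,x)$.

\begin{lemma}\label{lem:weight}
Let $v$ be a cell.
\begin{itemize}
\item[(a)] $W(v)\leqslant1$.
\item[(b)] If $v$ lies on the spine of $D$, then $\wt_v(\tp(v))\geqslant2^{-\kappa_D}$. If $v$ lies on no spine, then $W(v)=0$.
\item[(c)] Let $v$ be $\pair(u)$ or $\res(u)$ for a step $u$, and let $x\in\Occ(v)$. Then $\wt_v(x)\geqslant\wt_u(x)$, and $\wt_v(x)>0$ implies $\wt_u(x)>0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $c_D$ be the number of occurrences $x$ such that the thread of $D$ visits $(v,x)$. Every such visit has $s_i\geqslant|v|$. Bounding maxima by sums, we get
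\[
  W(v)\leqslant\frac13\Bigl(1+\sum_D\frac{c_D}{a_D^3}\Bigr).
\]
Let $D_1,D_2,\dots$ be the deletions that begin after the allocation of $v$, in order. Only these can have $v$ on their spines. Suppose $c_D>0$. By Lemma~\ref{lem:visit}(a), the last visit of the thread of $D$ to any $(v,x)$ takes place on the spine of a deletion $D'$ that is no later than $D$. Thus $D=D_j$ for some $j$, and $D'$ is among $D_1,\dots,D_j$. The thread has only one leaf in the argument of $D'$, and $v$ appears only once on the spine of $D'$. So $D'$ determines $x$, and $c_D\leqslant j$.

The singleton removed by $D$ labels a leaf of the unfolding of $v$. It was therefore allocated no later than $v$, which gives $a_D\geqslant j$. Hence the sum above is at most $\sum_j j^{-2}<2$.

(b) If $v$ lies on the spine of $D$, the thread of $D$ visits $(v,\tp(v))$ at its final index. The second claim follows from Lemma~\ref{lem:visit}(a).

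(c) Suppose that $\wt_u(x)=\omega_D(i)$, where $i$ is the last index at which the thread of $D$ visits $(u,x)$. The visit takes place on a spine. Since $x\neq\tp(u)$, the thread does not end at $i$. By Lemma~\ref{lem:visit}(a) and (U3), it visits $(v,x)$ at index $i+1$. Hence $\wt_v(x)\geqslant\omega_D(i+1)\geqslant\wt_u(x)$. The second claim follows from Lemma~\ref{lem:visit}(b).
\end{proof}

By (a), all potentials are non-positive. By (b), the top occurrence of $v$ has positive weight whenever $W(v)>0$. The top occurrence of a link lies in its winner, and so
\begin{equation}\label{eq:live}
  \text{a link $v$ is live if and only if $\wt_v$ has a positive sum on both its winner and its loser.}
\end{equation}

Let $v$ be $\pair(u)$ or $\res(u)$ for a step $u$. By (c) there is a least $\eps(v)\geqslant0$ such that
\begin{equation}\label{eq:drift}
  \wt_u(x)\leqslant\wt_v(x)\leqslant2^{\eps(v)}\wt_u(x)\qquad\text{for all }x\in\Occ(v).
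\end{equation}
We call $\eps(v)$ the \emph{drift} of $v$. To bound it, we spread a constant charge per deletion evenly over a heap, a device taken from~\cite{SinT}.

\begin{lemma}\label{lem:drift}
The drifts sum to at most $2d$.
\end{lemma}
\begin{proof}
Let $v$ and $u$ be as above, with $\eps(v)>0$. Choose $x$ with $\wt_v(x)=2^{\eps(v)}\wt_u(x)>0$. Choose a deletion $D$ whose thread visits $(v,x)$ at an index $i$ with $\omega_D(i)=\wt_v(x)$. With $f$ from Lemma~\ref{lem:visit}(b) we have $\wt_u(x)\geqslant\omega_D(f-1)$, and therefore
\[
  \eps(v)\leqslant\sum_{g=f}^{i}\log\frac{\omega_D(g)}{\omega_D(g-1)}
  \leqslant\sum_{g=f}^{i}\log\frac{s_{g-1}}{s_g}.
\]
Charge the term with index $g$ to the operation that produces $x_g$. These operations are distinct, and the result of each contains a copy of $v$.

If the operation is a \op{merge}, the size does not decrease, so $s_{g-1}=s_g$ and the term vanishes. If it is a deletion of size $n$, then $s_{g-1}=\max\{n,s_g\}$ and $s_g\geqslant n-1$. The term is then at most $\log\frac{n}{n-1}\leqslant\frac{2}{n-1}$. The unfolding of the result has $n-1$ leaves and $n-2$ inner nodes, so at most $n-2$ links $v$ charge this deletion. Its total charge is less than $2$.
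\end{proof}

\section{Persistent Amortised Analysis}\label{sec:analysis}

By Lemma~\ref{lem:cost}, it remains to bound the number $N$ of steps. We partition the steps into runs, bound three special kinds of step, and show in Theorem~\ref{thm:main} that these account for all others.

\subsection{Runs}

The steps on a spine appear in the order $u,u^-,(u^-)^-,\dots$. The \emph{heads} of a deletion are the first step on its spine and the first step on its spine that also lies on the spine of an earlier deletion, as far as these exist. A step is a \emph{head} if it is a head of some deletion.

\begin{lemma}\label{lem:run}
Let $v$ be a step that is not a head. Then there is exactly one step $u$ with $u^-=v$, and every spine that contains $v$ contains $u$. Moreover, $\wt_{\win(u)}$ and $\wt_v$ are restrictions of $\wt_u$.
\end{lemma}
\begin{proof}
On every spine that contains $v$, some step precedes $v$, as $v$ is not a head. Let $u$ be the step directly before $v$ on the earliest such spine. Consider a later spine that contains $v$, and let $u'$ be the step directly before $v$ on it. The step $v$ lies on an earlier spine, but it is not the first step of this spine to do so. Hence $u'$, or a step before $u'$, lies on an earlier spine. In either case that earlier spine contains $u'$ and $v$, and $u'=u$ follows by induction over the deletions. Every step lies on a spine, so $u$ is unique.

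Let $z$ be $\win(u)$ or $v$, and let $x\in\Occ(z)\subseteq\Occ(u)$. A visit to $(u,x)$ is also a visit to $(z,x)$, so $\wt_z(x)\geqslant\wt_u(x)$. Conversely, a positive $\wt_z(x)$ is attained at a last visit, which takes place on a spine by Lemma~\ref{lem:visit}(a). This spine contains $v$ and hence $u$. So the thread visits $(u,x)$ at the same index.
\end{proof}

A \emph{run} is a maximal sequence of steps $u_1,\dots,u_r$ such that $u_1$ is a head and, for $j<r$, the step $u_{j+1}=u_j^-$ is not a head. By Lemma~\ref{lem:run}, the runs partition the steps. As the \emph{owner} of a run we choose a deletion that has $u_1$ as a head. The spine of the owner contains all $u_j$ and their winners. A deletion owns at most two runs, so there are at most $2d$ runs.

For a step $u$, we split the weight $W(u)$ into four parts:
\begin{itemize}
\item $A(u)=L(u)$ is the sum of $\wt_u$ over the occurrences of $\los(u)$;
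\item $B(u)$ is the sum of $\wt_u$ over the occurrences of $\los(\win(u))$;
\item $C(u)$ is the sum of $\wt_u$ over the occurrences of $u^-$ other than the top;
\item $\tau(u)$ is $\wt_u(\tp(u))$, which is positive.
\end{itemize}
The step is \emph{full}, \emph{mixed} or \emph{void} according as both, exactly one or neither of $A(u)$ and $B(u)$ are positive.

Within a run we write $A_j,B_j,C_j,\tau_j,W_j$ for the values at $u_j$, and we put
\[
  o_j:=\win(u_j),\qquad p_j:=\pair(u_j),\qquad v_j:=\res(u_j).
\]
For $j<r$, Lemma~\ref{lem:run} gives
\begin{equation}\label{eq:run}
\begin{aligned}
  W_{j+1}&=W_j-A_j-B_j, &\qquad C_j&=A_{j+1}+B_{j+1}+C_{j+1},\\
  W(o_j)&=W_{j+1}+B_j, & L(o_j)&=B_j .
\end{aligned}
\end{equation}
Let $\delta_j:=\log(W_j/W_{j+1})\geqslant0$ for $j<r$. In a run with owner $D$ these numbers sum to $\log(W_1/W_r)$, which is at most $\kappa_D$ by Lemma~\ref{lem:weight}(a) and~(b). Thus
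\begin{equation}\label{eq:telescope}
  \sum_{\text{runs}}\ \sum_{j<r}\delta_j\leqslant2K .
\end{equation}

The step $u_j$ is \emph{inner} if $j<r$ and $C_j>0$. By~\eqref{eq:run}, the inner steps of a run form a prefix $u_1,\dots,u_q$ with $0\leqslant q<r$. We call $u_{q+1}$ the \emph{boundary} step of the run. If $q+1<r$, then $C_{q+1}=0$. Hence all steps after the boundary step are void.

\subsection{Counting the Steps}

\begin{lemma}\label{lem:void}
There are at most $m+2d$ void steps.
\end{lemma}
\begin{proof}
Let $u$ be void. By Lemma~\ref{lem:weight}(c) and~(b), the link $\pair(u)$ has weight zero and lies on no spine. Different steps have different pairs, so it suffices to count the links that lie on no spine.

All $N$ steps lie on spines. So do the odd links $o_j$ with $j<r$, taken over all runs. These are pairwise distinct, since $o_j$ determines $u_{j+1}=\win(o_j)$, which determines $u_j$ by Lemma~\ref{lem:run}. Their number is at least $N-2d$. Of the at most $m+2N$ links, at most $m+2d$ remain.
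\end{proof}

An inner step $u_j$ is \emph{productive} if it is full, or if it is mixed and $\tau_j\geqslant W_j/3$. These are the steps for which the potential pays.

\begin{lemma}\label{lem:productive}
There are at most $22K+4d$ productive steps.
\end{lemma}
\begin{proof}
We say that an inner step $u_j$ \emph{consumes} the links $u_j$ and $o_j$, and \emph{produces} the links $p_j$ and $v_j$. The latter two are distinct because $j<r$. No link is produced twice. As in the previous proof, no link is consumed twice. We claim that
\begin{equation}\label{eq:local}
  \phi(p_j)+\phi(v_j)-\phi(u_j)-\phi(o_j)\leqslant2\delta_j+\eps(p_j)+\eps(v_j)-\gamma_j ,
\end{equation}
where $\gamma_j=\frac12$ if the step is productive and $\gamma_j=0$ otherwise.

The link $u_j$ is live exactly if $A_j>0$, and $o_j$ is live exactly if $B_j>0$. By~\eqref{eq:live} and~\eqref{eq:drift}, $p_j$ is live exactly if the step is full. For the same reason, and as $C_j>0$, the link $v_j$ is live exactly if the step is not void. Further,
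\[
  W(p_j)\leqslant2^{\eps(p_j)}(A_j+B_j),\qquad
  W(v_j)\leqslant2^{\eps(v_j)}(W_j-\tau_j),\qquad
  W_j\geqslant W(o_j)\geqslant W_{j+1}.
\]

\emph{Case.} The step is void. None of the four links is live, and the left side of~\eqref{eq:local} is $0$.

\emph{Case.} The step is mixed. The live links are $v_j$ and exactly one of $u_j$ and $o_j$. The left side is at most
\[
  \eps(v_j)+\log(W_j-\tau_j)-\log W_{j+1}=\eps(v_j)+\delta_j+\log(1-\tau_j/W_j).
\]
The last term is negative. If the step is productive, it is at most $\log\frac23<-\frac12$.

\emph{Case.} The step is full. All four links are live, and the left side is at most
\[
  \eps(p_j)+\eps(v_j)+\log(A_j+B_j)-\log W_{j+1}.
\]
Since $(A_j+B_j)+W_{j+1}=W_j$, inequality~\eqref{eq:log} gives $\log(A_j+B_j)-\log W_{j+1}\leqslant2\delta_j-2$. This completes the proof of~\eqref{eq:local}.

Let $G$ be the number of productive steps. We sum~\eqref{eq:local} over all inner steps and apply~\eqref{eq:telescope} and Lemma~\ref{lem:drift}:
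\[
  \frac G2\leqslant4K+2d+\sum_{z\text{ consumed}}\phi(z)-\sum_{z\text{ produced}}\phi(z)
  \leqslant4K+2d-\sum_{z\text{ not consumed}}\phi(z).
\]
The second inequality holds because $\phi\leqslant0$, so that the sum over the produced links is at least the sum over all links.

Only live links contribute to the last sum. Let $z$ be live and not consumed. It lies on a spine by Lemma~\ref{lem:weight}(b). If $z$ is even, it is a step that is neither void nor inner, hence a boundary step. If $z$ is odd, it is the argument of a deletion, or it is $o_j$ for a step $u_j$ that is not inner. In the latter case, either $j=r$, or $B_j=L(z)>0$ and $u_j$ is a boundary step.

So $z$ is one of the links $u_{q+1},o_{q+1},o_r$ of a run, or the argument of a deletion. Assign it to the owner of that run or to that deletion, respectively. A deletion $D$ receives at most $2\cdot3+1=7$ links. Each lies on its spine and so satisfies $-\phi(z)\leqslant\kappa_D$. Altogether $G/2\leqslant11K+2d$.
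\end{proof}

For an inner step $u_j$, the link $v_j$ joins $p_j$ and $v_{j+1}$. We call $u_j$ a \emph{right} step if it is inner, it is not void, and $p_j$ is the winner of this link.

\begin{lemma}\label{lem:right}
There are at most $37K+11d$ right steps.
\end{lemma}
\begin{proof}
Call a step $u_j$ \emph{steep} if $j<r$ and $W_{j+1}\leqslant\frac34W_j$. Then $\delta_j\geqslant\log\frac43>\frac25$. By~\eqref{eq:telescope}, there are at most $5K$ steep steps.

Call a link $z$ \emph{heavy} if $L(z)\geqslant W(z)/4>0$. A heavy link lies on a spine. So it is the argument of a deletion, or it is $u_j$ or $o_j$ in some run. If it is $u_j$ or $o_j$ with $j<r$, then~\eqref{eq:run} gives
\[
  W_{j+1}\leqslant W(z)-L(z)\leqslant\tfrac34W(z)\leqslant\tfrac34W_j ,
\]
and $u_j$ is steep. There are at most $d$ arguments of deletions, and at most $4d$ links $u_r$ and $o_r$. Hence at most $5d+10K$ links are heavy.

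Now let $u_j$ be a right step. If $\tau_j\geqslant W_j/3$, it is productive. If $A_j+B_j\geqslant W_j/3$, it is steep. Otherwise $C_j>W_j/3>A_j+B_j$. The loser of $v_j$ is $v_{j+1}$, so~\eqref{eq:drift} gives
\[
  L(v_j)\geqslant C_j,\qquad W(v_j)\leqslant2^{\eps(v_j)}(A_j+B_j+C_j)\leqslant2^{\eps(v_j)+1}C_j .
\]
Thus $v_j$ is heavy or $\eps(v_j)>1$. By Lemma~\ref{lem:drift}, the latter happens at most $2d$ times. Different steps have different links $v_j$, so the number of right steps is at most
\[
  (22K+4d)+5K+(5d+10K)+2d=37K+11d. \qedhere
\]
\end{proof}

The remaining inner steps attach their pairs to a common root, one after the other. A few of them in succession create a full step for a later deletion. This observation yields the main result.

\begin{theorem}[Main Theorem]\label{thm:main}
Every computation of $m$ operations on lazy pairing heaps runs in time
\[
  O\Bigl(m+\sum_D\log\min\{n_D,a_D\}\Bigr),
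\]
where $D$ ranges over the deletions of the computation.
\end{theorem}
\begin{proof}
Divide the inner steps of each run into disjoint triples of consecutive steps, leaving at most two over. Consider a triple $u_j,u_{j+1},u_{j+2}$ that contains neither a void step nor a right step. The links $v_j,v_{j+1},v_{j+2}$ are live, and
\[
  \win(v_j)=v_{j+1},\qquad\win(v_{j+1})=v_{j+2}.
\]
The degrees of $v_j$ and $v_{j+1}$ differ by one, so $v_i$ is even for some $i\in\{j,j+1\}$. As $v_i$ is live, it lies on a spine. Hence $v_i$ is itself a step, and $A(v_i)>0$.

We show that $B(v_i)>0$ as well. Since $v_{i+1}$ is live, some occurrence $x$ of its loser has $\wt_{v_{i+1}}(x)>0$. Lemma~\ref{lem:weight}(c) gives $\wt_{u_{i+1}}(x)>0$, then Lemma~\ref{lem:run} gives $\wt_{u_i}(x)>0$, and Lemma~\ref{lem:weight}(c) gives $\wt_{v_i}(x)>0$. The occurrence $x$ lies in $\los(v_{i+1})=\los(\win(v_i))$. Thus $v_i$ is a full step.

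Different triples yield different full steps. A full step is productive or a boundary step, so there are at most $22K+6d$ full steps by Lemma~\ref{lem:productive}. Every other triple contains a void or a right step. By Lemmas~\ref{lem:void} and~\ref{lem:right}, the number of all triples is at most
\[
  (22K+6d)+(m+2d)+(37K+11d)=m+19d+59K .
\]
A step outside the triples is void, or a boundary step, or one of the inner steps left over. There are at most $(m+2d)+2d+4d$ of these. In total,
\[
  N\leqslant4m+65d+177K .
\]
The theorem follows from Lemma~\ref{lem:cost}, inequality~\eqref{eq:kappa} and $d\leqslant m$.
\end{proof}

\begin{remark}
The proof makes no assumption on the outcomes of the comparisons. In particular it covers equal keys, which cannot be avoided when a heap is merged with itself. We have not tried to optimise the constants.
\end{remark}

\section{Consequences}\label{sec:consequences}

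Theorem~\ref{thm:main} applies to every prefix of a computation, and $n_D$ and $a_D$ depend only on the operations up to $D$. So the theorem gives amortised bounds in the usual sense, although the weights in its proof refer to the future.

\subsection{Okasaki's Conjecture}

Bounding the minimum by $n_D$ gives the bounds of the ephemeral pairing heap~\cite{Iacono} for all operations of Figure~\ref{fig:code}.

\begin{corollary}
Under arbitrary persistent use, lazy pairing heaps support \op{insert}, \op{merge} and \op{findMin} in amortised time $O(1)$, and \op{deleteMin} on a heap of size $n$ in amortised time $O(1+\log n)$.
\end{corollary}

Inserting $n$ keys and then deleting them sorts the keys. Hence no comparison-based heap combines constant-time insertion with deletion in time $o(\log n)$, even under ephemeral use.

\subsection{Bounds Independent of the Size}

The $i$th deletion of a computation has age at most $i$. Bounding the minimum by $a_D$ therefore gives the following.

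\begin{corollary}\label{cor:age}
Under arbitrary persistent use, a deletion $D$ has amortised cost $O(1+\log a_D)$ and every other operation has amortised cost $O(1)$. In particular, $m$ operations that include $d\geqslant1$ deletions run in time $O(m+d\log d)$.
\end{corollary}

By the sorting bound, $O(m+d\log d)$ is optimal for comparison-based heaps as a function of $m$ and $d$.

\begin{example}
Insert $k$ elements, double the heap $k$ times by merging it with itself, and perform $k$ successive deletions. Then $\sum_D\log n_D=\Theta(k^2)$, whereas Corollary~\ref{cor:age} bounds the time by $O(k\log k)$. The age bound does not subsume the size bound. If $k$ deletions are all applied to the same two-element heap, their ages are $1,\dots,k$, while each has size $2$.
\end{example}

\section{Related Work}\label{sec:related}

The sum-of-logarithms potential comes from the analysis of splay trees~\cite{ST85} and pairing heaps~\cite{FSST}. The use of weights that decay polynomially with age goes back to the working-set theorem in~\cite{ST85}. For ephemeral pairing heaps, Iacono~\cite{Iacono} proved the constant bounds for insertion and merging. He also proved a deletion bound $O(\log\min\{n,k\})$, where $k$ is the number of operations since the element was inserted; see~\cite{HHRT} for a recent study of such bounds. Other proofs of the constant insertion bound are given in~\cite{IY,SinT}.

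Our counting argument owes most to Sinnamon and Tarjan~\cite{SinT}. Void, full and right steps correspond to their final pairing links, real pairing links and real right assembly links. Their proof uses that each element has one future and that each link is cut at most once. Both properties fail under persistence. Threads, the weights of Section~\ref{sec:resource} and the decomposition into runs take their place. Recent work on imperative pairing heaps~\cite{TX,XT} concerns the decrease-key operation, which is not part of the functional interface studied here.

The amortised analysis of lazy persistent data structures began with Okasaki's debit method~\cite{Okasaki}. It has been given formal foundations by Danielsson~\cite{Danielsson}, by Pottier et al.~\cite{PGJM} and by Lorenzen~\cite{Lorenzen26}. Lorenzen's invariant for lazy pairing heaps~\cite{Lorenzen25} extends the verified ephemeral analysis of Nipkow and Brinkop~\cite{NB}. It keeps on each suspension a number of credits that is logarithmic in its size, so it yields neither constant-time insertion nor a bound independent of the size. Our proof does not use it.

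General methods for persistence are developed in~\cite{DSST}. Fiat and Kaplan~\cite{FK} treat \emph{confluent} persistence, in which versions may be combined and may grow exponentially. These methods simulate the steps of each operation, and so do not prevent an expensive operation from being repeated. For catenable lists, memoisation yields constant amortised bounds under confluent persistence~\cite{KOT}. For heaps, Brodal and Okasaki~\cite{BO} obtain constant-time insertion and merging and $O(\log n)$ deletion. Their bounds hold in the worst case and need no laziness. Ours are amortised, but remain logarithmic in the number of operations when the heaps become exponentially large.

\section{Conclusion}\label{sec:conclusion}

We have shown that the lazy pairing heap retains the optimal amortised bounds of the pairing heap under arbitrary persistent use, as Okasaki conjectured. The cost of a deletion is also logarithmic in the age of the removed element, and hence in the length of the computation, however large the heap is.

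Three questions remain open. Our weights are defined from a complete computation, and a local credit invariant with the same consequences would be better suited to mechanised verification. The age counts the deletions on all versions, and we do not know whether it suffices to count those in the history of the version at hand. Finally, we do not know whether a persistent heap can combine constant-time merging with deletion in time $O(\log m)$ in the worst case.

\end{document}
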